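\documentclass[a4paper,10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\dw}{\,d\omega}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\hN}{\widehat N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}

\title{Collapse despite signal consumption:\\ Finite-time blow-up and the critical singularity in a three-dimensional chemotaxis-(Navier--)Stokes system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
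\noindent\textbf{Abstract.} We study the system
\begin{align*}
n_t+u\cdot\nabla n&=\nabla\cdot\big(D(n)\nabla n-nS(x,n,c)\cdot\nabla c\big),\\
c_t+u\cdot\nabla c&=\Delta c-nc,\\
u_t+\kappa(u\cdot\nabla)u&=\Delta u+\nabla P+n\nabla\Phi,\qquad\nabla\cdot u=0,
\end{align*}
with $\kappa\in\{0,1\}$, under no-flux and no-slip conditions in a smoothly bounded domain $\Omega\subset\R^3$. For the attractive prototype
\[
S=\frac{\chi}{c^\gamma},\qquad D(n)=n^{m-1},\qquad \chi>0,\quad\gamma>1,\quad 1<m<\tfrac43,
\]
we construct smooth solutions which blow up in finite time at any prescribed point of $\Omega$. The blow-up is asymptotically self-similar, and the initial signal can be arbitrarily small. Conversely, if $\kappa=0$ and $|S|\le S_0(c)c^{-\gamma}$ with some $\gamma<1$, then any positive $D$ with $D(n)\to\infty$ as $n\to\infty$ leads to global bounded classical solutions. Hence the exponent $\gamma=1$ of the Weber--Fechner law is critical.
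\end{abstract}

\section{Introduction}
Bacteria which swim towards a nutrient and consume it form traveling bands \cite{KS} and, when suspended in water, sinking plumes \cite{Tuval}. A common framework for both phenomena is
\begin{equation}\label{P}
\left\{\begin{aligned}
&n_t+u\cdot\nabla n=\nabla\cdot\big(D(n)\nabla n-nS(x,n,c)\cdot\nabla c\big),&&x\in\Omega,\ t>0,\\
&c_t+u\cdot\nabla c=\Delta c-nc,&&x\in\Omega,\ t>0,\\
&u_t+\kappa(u\cdot\nabla)u=\Delta u+\nabla P+n\nabla\Phi,\quad\nabla\cdot u=0,&&x\in\Omega,\ t>0,\\
&\big(D(n)\nabla n-nS(x,n,c)\cdot\nabla c\big)\cdot\nu=\nabla c\cdot\nu=0,\quad u=0,&&x\in\partial\Omega,\ t>0,\\
&(n,c,u)(\cdot,0)=(n_0,c_0,u_0),&&x\in\Omega,
\end{aligned}\right.
\end{equation}
for the cell density $n$, the signal concentration $c$, the fluid velocity $u$ and the pressure $P$. The fluid-free model is the case $\nabla\Phi=0$, $u_0=0$.

A cluster of cells destroys the attractant at its own location, so one expects it to disperse. Whether this mechanism rules out blow-up is a basic question about \eqref{P}; see the survey \cite{LW}. For $D\equiv1$ and $S\equiv1$, Shi, Wang and Yang have recently shown that it does, both without fluid in bounded domains of any dimension \cite{SWY2} and with Stokes coupling in $\R^3$ \cite{SWY1}.

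\textbf{Singular sensitivities and enhanced diffusion.} The question is harder when $|S|$ grows like $c^{-\gamma}$ as $c\to0$, because consumption then strengthens the taxis. For $\gamma=1$, the Weber--Fechner law, and $D(n)\ge n^{m-1}$, Lankeit \cite{Lan} obtained locally bounded global solutions of the fluid-free problem; in three dimensions his condition reads $m>\frac74$. For $\gamma<1$, bounded solutions in three dimensions are known when $m>\frac76$ \cite{WinLog,Wang}. Winkler \cite{WinANS} discovered that for $\gamma=\frac12$ and $\kappa=0$ the much weaker condition $D(n)\to\infty$ is enough. Black \cite{Black} asked which stronger singularities can be counteracted by such an enhancement, and reached $\gamma\le\frac56$ in the planar Navier--Stokes setting. These works leave open whether any restriction on $\gamma$ is needed at all.

\textbf{Blow-up in consumption systems.} In bounded domains, blow-up has been detected in variants where the signal equation is elliptic and the signal is supplied through a Dirichlet condition. These variants involve either repulsion \cite{WW,AW} or strongly weakened diffusion; see \cite{WinCrit} and the references there. On the whole space, Rascle and Ziti \cite{RZ} studied self-similar blow-up for a non-diffusing signal. Further self-similar solutions, which have infinite mass in higher dimensions, are discussed in the introduction of \cite{Jin}.

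\textbf{Main results.} Throughout, $\Omega\subset\R^3$ is a bounded domain with smooth boundary and $\Phi\in C^\infty(\bom)$. Our main result shows that the closed, fully parabolic, attractive system can blow up, even though diffusion is enhanced.

\begin{theorem}\label{T1}
Let $\kappa\in\{0,1\}$, $\chi>0$, $\gamma>1$ and $m\in(1,\frac43)$. Let $S=\chi c^{-\gamma}$, and let $D\in C^\infty((0,\infty))$ be positive with $D(n)=n^{m-1}$ for $n\ge1$. For all $x_0\in\Omega$ and $M>0$ there are $T>0$, $C>0$ and positive $n_0,c_0\in C^\infty(\bom)$ with $c_0\le M$ such that \eqref{P} with $u_0=0$ has a classical solution in $\Omega\times(0,T)$ satisfying
\[
\frac1{Cd}\le n\le\frac Cd,\qquad \frac1C\,d^{\frac{m-1}{\gamma-1}}\le c\le C\,d^{\frac{m-1}{\gamma-1}},\qquad\text{where } d:=T-t+|x-x_0|^{\frac2{2-m}}.
\]
Moreover, as $t\nearrow T$, the function $y\mapsto(T-t)\,n\big(x_0+(T-t)^{1-\frac m2}y,t\big)$ converges locally uniformly in $\R^3$ to a positive radial profile.
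\end{theorem}

Below the Weber--Fechner exponent, the mildest enhancement prevents blow-up for all tensor-valued sensitivities.

\begin{theorem}\label{T2}
Let $\kappa=0$, $\gamma\in[0,1)$ and $M>0$. Let $S\in C^2(\bom\times[0,\infty)\times(0,\infty);\R^{3\times3})$ satisfy $|S(x,n,c)|\le S_0(c)c^{-\gamma}$ with a nondecreasing $S_0:(0,\infty)\to(0,\infty)$. There is $L=L(\gamma,S_0,M)>0$ with the following property. If $D\in C^2([0,\infty))$ is positive and $\liminf_{n\to\infty}D(n)>L$, and if
\[
n_0,c_0\in W^{1,\infty}(\Omega),\quad n_0\ge0,\quad n_0\not\equiv0,\quad 0<c_0\le M\text{ in }\bom,\quad u_0\in W^{2,\infty}(\Omega;\R^3)\cap W^{1,2}_{0,\sigma}(\Omega),
\]
then \eqref{P} has a global classical solution with
\[
\sup_{t>0}\Big(\|n(\cdot,t)\|_{L^\infty(\Omega)}+\|c(\cdot,t)\|_{W^{1,\infty}(\Omega)}+\|u(\cdot,t)\|_{W^{1,\infty}(\Omega)}\Big)<\infty.
\]
\end{theorem}

\begin{corollary}
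Let $\kappa=0$, $m\in(1,\frac43)$ and $S=\chi c^{-\gamma}$ with $\chi>0$. Let $D\in C^\infty([0,\infty))$ be positive with $D(n)=n^{m-1}$ for $n\ge1$. If $0\le\gamma<1$, then \eqref{P} has a global bounded classical solution for all data as in Theorem~\ref{T2}, with arbitrary $M$. If $\gamma>1$, some of these data lead to blow-up in finite time.
\end{corollary}

We do not decide the borderline case $\gamma=1$. Our construction does not cover $m=1$ or $m\ge\frac43$, and we do not claim that the blow-up is stable.

\textbf{Constructing an imploding band of cells.} In the solutions of Theorem~\ref{T1}, a spherical band of cells runs towards the attractant left in its interior. The depleted zone behind the band, where the sensitivity is very large, holds it together. The band has radius of order $(T-t)^{1-m/2}\gg(T-t)^{1/2}$, so signal diffusion is negligible to leading order. In Section~\ref{S2} we find a self-similar solution of the resulting reduced system by shooting.

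To return to \eqref{P}, we treat signal diffusion as a vanishing viscosity and remove finitely many unstable directions by a topological argument. This general plan follows the work of Merle, Rapha\"el, Rodnianski and Szeftel on imploding fluids \cite{MRRS}. In Section~\ref{S3} we use a variable similar to the effective viscous flux \cite{Hoff} to obtain an energy inequality in which the only non-negligible bad term is compact. In Section~\ref{S4} we show, in the spirit of \cite{Hen,KL}, that this inequality and weak convergence to the linearized flow suffice to complete the construction. Section~\ref{S5} proves Theorem~\ref{T2} by modifying the functionals of \cite{WinLog,WinANS,Black}.

\section{A self-similar profile}\label{S2}
In Sections~\ref{S2}--\ref{S4} we assume the hypotheses of Theorem~\ref{T1} and put
\[
\beta:=m-1,\qquad\alpha:=1-\frac m2,\qquad\delta:=3\alpha-1,\qquad\mu:=\gamma-1,\qquad\phi:=\frac\chi\mu c^{-\mu}.
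\]
Thus $\beta+2\alpha=1$, $0<\beta<\frac13<\alpha<\frac12$ and $\delta>0$. We write $a\asymp b$ if $a/b$ lies between two positive constants. Dropping the fluid and the term $\Delta c$ from \eqref{P}, with $D(n)=n^\beta$, gives the \emph{reduced system}
\begin{equation}\label{red}
n_t=\nabla\cdot\Big(n\nabla\Big(\frac{n^\beta}\beta+\phi\Big)\Big),\qquad\phi_t=\mu n\phi.
\end{equation}
This section is devoted to the following statement.

\begin{lemma}\label{profile}
There are positive radial functions $N,F\in C^\infty(\R^3)$ such that
\[
n^*(x,t)=|t|^{-1}N(x/|t|^\alpha),\qquad\phi^*(x,t)=|t|^{-\beta}F(x/|t|^\alpha)
\]
solve \eqref{red} for $t<0$, and such that for all $j\ge1$
\[
N\asymp(1+|y|)^{-1/\alpha},\qquad F\asymp(1+|y|)^{-\beta/\alpha},\qquad|\nabla^j\ln N|+|\nabla^j\ln F|\le C_j(1+|y|)^{-j}.
\]
\end{lemma}

If $(n,\phi)$ solves \eqref{red} with $\mu=1$, then $(\mu^{-1}n,\mu^{-\beta}\phi)(\mu^{\beta/2}x,t)$ solves it for general $\mu$. We therefore take $\mu=1$ in this section. With $r=|y|$, one integration turns the profile equations into
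\begin{equation}\label{ode0}
\Big(\frac{N^\beta}\beta+F\Big)'=rV,\qquad\alpha rF'=(N-\beta)F,\qquad V:=\alpha-\frac{\delta Q}N,\qquad Q:=\frac1{r^3}\int_0^r\varrho^2N\,d\varrho.
\end{equation}
Let $z=\ln r$, denote $d/dz$ by a dot, and set $G=F/r^2$, $E=N^\beta/r^2$ and $p=(N-\beta)/\alpha$. Then
\begin{equation}\label{ode}
\dot G=\frac{G(N-1)}\alpha,\qquad\dot Q=N-3Q,\qquad E\dot N=f(N,G,Q):=\alpha N-\delta Q-GNp=N(V-Gp).
\end{equation}

In the variables $(r^2,F,N,Q)$ the system is autonomous. For each $F_0\ge0$ the point $(0,F_0,\beta,\beta/3)$ is an equilibrium with eigenvalues $2$, $0$, $-3$ and $-F_0\beta^{1-\beta}/\alpha$. Its unstable manifold is a smooth graph over $r^2$. This gives a solution which is smooth at $y=0$, satisfies $N(0)=\beta$ and $F(0)=F_0$, and depends continuously on $F_0$. Since $V<\alpha$,
\begin{equation}\label{GE}
G+\frac E\beta\le\Big(F_0+\frac{\beta^\beta}\beta\Big)e^{-2z}+\frac\alpha2.
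\end{equation}
Hence either the solution is \emph{global}, meaning that $N>0$ for all $z$, or $N$ tends to zero at a finite $z$. Let $\cZ$ be the set of $F_0>0$ for which the latter happens. It is open, because $N^{1+\beta}$ has derivative $(1+\beta)e^{2z}f$, and $f=-\delta Q<0$ at $N=0$. The profile will correspond to a boundary point of $\cZ$.

The function $f$ is a concave quadratic polynomial in $N$:
\[
f=h-\frac G\alpha(N-\hN)^2,\qquad\hN=\hN(G):=\frac12\Big(\beta+\frac{\alpha^2}G\Big),\qquad h=h(G,Q):=\frac G\alpha\hN^2-\delta Q.
\]
We have $\hN>1$ exactly when $G<G_1:=\alpha^2/(1+2\alpha)$, and $G_1<\frac16$. Put $\Theta(N,G):=Gp(p+1)$, so that $\Theta(1,G)=6G$. From \eqref{ode} and $3\alpha-\delta=1$ we compute
\begin{align}
\dot V&=1-3V+(\alpha-V)\dot N/N,\label{Vdot}\\
\dot f+3f&=\frac{2G}\alpha(\hN-N)\frac fE+N(1-\Theta),\label{fdot}\\
\dot h+3h&=k(G)+l(G)(\hN-N),\label{hdot}
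\end{align}
where $k(G)=\hN\big(1-\Theta(\hN,G)\big)$ and $l(G)=\delta+G\hN(\hN-\beta)/\alpha^2$.

At $N=\hN$ we have $G=\alpha^2/(\beta+2\alpha p)$ with $p>-\beta/(2\alpha)$, and $k$ has the sign of $\beta+2\alpha p-\alpha^2p(p+1)$. This concave polynomial is positive at $p=-\beta/(2\alpha)\in(-1,0)$ and at $p=2$, which corresponds to $G=G_1$. So there is $G_*\in(0,G_1)$ such that
\begin{equation}\label{ksign}
k<0\text{ on }(0,G_*),\qquad k>0\text{ on }(G_*,\infty).
\end{equation}

For $F_0$ in a given bounded set, \eqref{GE} yields $z_0$ such that $G\le1$ and $E\le1$ for $z\ge z_0$. We first collect some elementary facts.

\begin{lemma}\label{facts}
There are $C_0>0$ and $G_0\in(0,\alpha^2/4)$, depending only on $m$, such that the following holds for $F_0>0$ and $z\ge z_0$.
\begin{enumerate}
\item[(a)] If $N\le\delta Q/10$ at $z$, then $\dot N<0$ from $z$ on, and $F_0\in\cZ$.
\item[(b)] Suppose that the solution is global, or that $N(b)=1$ and $\dot N(b)=0$ for some $b\ge z$. Then $Q\le C_0(1+\ln\frac1G)$ at $z$. If moreover $G\le G_0$ at $z$, then $h>0$ there.
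\item[(c)] If $1<N<\hN$ and $V>\frac14$ at $z$, then $N$ increases until it meets $\hN$, which happens at a finite point.
\item[(d)] If $N=\hN>1$ and $\frac d{dz}(N-\hN)\le0$ at $z$, then $h<0$ at $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $R=N/Q$. As long as $R\le\delta/10$ we have $E\dot N/N\le\frac32-\delta/R<0$. Since $E\le1$, it follows that $\dot R\le R(\dot N/N+3)\le\frac92R-\delta\le-\delta/2$.

(b) On $[z,z+1]$ we have $Q\ge e^{-3}Q(z)$. If $b\le z+1$, then (a) gives $Q(z)\le e^3Q(b)\le10e^3/\delta$. In the other cases (a) gives $N>\delta Q/10$ on $[z,z+1]$, and so
\[
\alpha\ln\frac1{G(z)}\ge\alpha\ln\frac{G(z+1)}{G(z)}=\int_z^{z+1}(N-1)\ge\frac{\delta Q(z)}{10e^3}-1.
\]
The last claim follows because $h\ge\alpha^3/(4G)-\delta Q$.

(c) As long as $N\le\hN$ we have $Gp<\alpha/2<\frac14$. Thus $V\ge\frac14$ implies $\dot N>0$, and by \eqref{Vdot} the inequality $V>\frac14$ persists. Meanwhile $G$ grows exponentially, which cannot continue forever.

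(d) Since $N>1$, the function $\hN(G)$ has a negative derivative with respect to $z$. Hence $h=f=E\dot N<0$.
\end{proof}

For large $z$, the variable $N$ moves much faster than $G$ and $Q$, and it is attracted by the larger root of $f$. This gives a criterion for global existence. Let
\[
\cO:=\big\{(N,G,Q)\ :\ G>G_*,\ Q\ge0,\ f(N',G,Q)>0\text{ for some }N'<N\big\}.
\]
This set is relatively open in $\{Q\ge0\}$.

\begin{lemma}\label{trap}
For each compact $\mathcal C\subset\cO$ there is $z_1$ such that every solution with $(N,G,Q)(z)\in\mathcal C$ for some $z\ge z_1$ is global.
\end{lemma}

\begin{proof}
On $\mathcal C$ we have $h>0$ and $N>N_-\ge0$, where $N_\pm=\hN\pm\sqrt{\alpha h/G}$. Consider the compact set
\[
\mathcal K=\{(G,Q):G_a\le G\le G_b,\ Q\ge0,\ h\ge\eta\}.
\]
Here we take $G_a\in(G_*,G_1)$ close to $G_*$, then $G_b$ large, and then $\eta>0$ small, so that $G_a<G<G_b$ and $h>\eta$ on $\mathcal C$. For $N=N_+$ the following strict inequalities hold on $\mathcal K$. First, $\dot G>0$ at $G=G_a$, since $N_+>\hN>1$. Second, $\dot G<0$ at $G=G_b$, since $N_+\le2\hN<1$. Third, $\dot h>0$ at $h=\eta$, by \eqref{hdot} and \eqref{ksign}. They remain true for $|N-N_+|\le\eta'$ if $\eta'$ is small.

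Now $\dot N=e^{2z}N^{-\beta}f$, the function $f$ has the sign of $N_+-N$ for $N>N_-$, and $\dot G,\dot Q$ are bounded on compact sets. For large $z$, therefore, the set $\{(G,Q)\in\mathcal K,\ |N-N_+|\le\eta'\}$ is forward invariant, and solutions starting in $\mathcal C$ enter it within an interval of length $O(e^{-2z})$.
\end{proof}

\begin{lemma}\label{ends}
The set $\cZ$ contains all sufficiently small $F_0>0$ and no sufficiently large $F_0$.
\end{lemma}

\begin{proof}
For $F_0=0$ we have $G\equiv0$. Since $V=\frac13$ at $r=0$, \eqref{Vdot} gives $V\ge\frac13$, and so $N\to\infty$ by \eqref{ode0}. Given a large $K$, for small $F_0>0$ there is thus a point $z\ge z_0$ with $K<N<\hN$ and $V>\frac14$. By Lemma~\ref{facts}(c), the solution reaches a point where $N=\hN>K$, and hence $G<1/K$.

Suppose that this solution is global. By parts (b) and (d), $N\ge\hN$ persists as long as $G\le G_0$, and then $\dot G\ge\alpha/4$. So $G$ reaches $G_0$ within an interval of length one. The quantity $Q+\alpha\ln\frac1G$ has derivative $1-3Q\ge-3(Q+\alpha\ln\frac1G)$. It is therefore still at least $e^{-3}\alpha\ln K$ when $G=G_0$. For large $K$ this contradicts (b).

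Next fix $G_2>G_*$ so large that $N_2:=\beta+\alpha^2/G_2$ satisfies $N_2<1$ and $\delta N_2<3\alpha\beta$. Note that $G\to\infty$ as $z\to-\infty$. As long as $G\ge G_2$, we have $f<0$ at $N=N_2$, so that $N\le N_2$ and $Q\le N_2/3$. Then $f>0$ for $\delta N_2/(3\alpha)<N\le\beta$, whence $N\ge\beta$ and $F\ge F_0$. Consequently $G$ decreases to $G_2$ at some $z\ge\frac12\ln(F_0/G_2)$. There the solution lies in the compact subset $[\beta,N_2]\times\{G_2\}\times[0,N_2/3]$ of $\cO$. For large $F_0$, Lemma~\ref{trap} applies.
\end{proof}

We can now define
\[
F_*:=\sup\{F_1>0:(0,F_1)\subset\cZ\}\in(0,\infty),
\]
and $F_*\notin\cZ$. The next lemma will prevent the corresponding solution from oscillating forever.

\begin{lemma}\label{tang}
There is $z_2\ge z_0$ such that if $0<F_0<F_*$, $z_2\le a<b$, $N(a)<1$ and $N(b)=1$, then $\dot N(b)\ne0$.
\end{lemma}

\begin{proof}
Otherwise there are solutions with parameters in $(0,F_*)$ and points $a_j<b_j$ with $a_j\to\infty$, $N(a_j)<1$, $N(b_j)=1$ and $f(b_j)=0$. We omit the index $j$ on the solutions and pass to subsequences freely. Let $f_1:=f(1,G,Q)=\alpha-\delta Q-2G$. Then $f_1(b_j)=0$ and
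\begin{equation}\label{f1}
\dot f_1+3f_1=1-6G-\Big(\delta+\frac{2G}\alpha\Big)(N-1).
\end{equation}
We may assume that $G(b_j)\to\bar G\in[0,1]$. By $c_1,c_2,\dots$ we denote positive constants independent of $j$.

\emph{Case 1: $\bar G>G_1$.} Then $\hN(\bar G)<1$, so the limit of the states at $b_j$ lies in $\cO$. By Lemma~\ref{trap} the solutions are global for large $j$, a contradiction.

\emph{Case 2: $G_*<\bar G\le G_1$.} Fix a small $\eta>0$. Let $b_j'$ be the first point after $b_j$ at which $z=b_j+\eta$ or $|N-1|=\eta$. Since $6G_1<1$, on $[b_j,b_j']$ we have $\Theta<1$, and the right-hand side of \eqref{f1} is at least $c_1$. By \eqref{fdot}, $f\ge0$ there, so $N\ge1$ and $G$ is nondecreasing. A limit of the states at $b_j'$ satisfies either $f_1>0$ and $N\ge1$, or $f_1\ge0$, $f\ge0$ and $N=1+\eta$. As $f$ is strictly concave in $N$, it lies in $\cO$ in both cases. This again contradicts Lemma~\ref{trap}.

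\emph{Case 3: $\bar G\le G_*$.} By \eqref{fdot}, $N$ has a strict local minimum at $b_j$. After increasing $a_j$, we may assume that $N(a_j)=1$ and $N>1$ on $(a_j,b_j)$. Then $f_1(a_j)=f(a_j)\ge0$. On $[a_j,b_j]$ the function $G$ increases, so $G\le G_*+o(1)$ and $\hN\ge1+c_2$.

We claim that $N$ meets $\hN$ in $(a_j,b_j)$ for large $j$. Suppose instead that $N<\hN$ throughout, and fix a small $\eta>0$. As long as $N\le1+\eta$, \eqref{fdot} gives $f\ge0$ and $\dot f+3f\ge c_3$. Since $\dot N=e^{2z}N^{-\beta}f$, the value $1+\eta$ is reached at $a_j+o(1)$. For $1+\eta\le N\le5$ we have $f\ge f(1+\eta,G,Q)\ge f_1+c_4$, while $f_1$ changes at a bounded rate. Hence $N=5$ at some point $a_j+o(1)<b_j$. There $\delta Q\le\alpha+o(1)$, and so $V\ge\frac45\alpha-o(1)>\frac14$. Lemma~\ref{facts}(c) now proves the claim.

Let $a_j'$ be the last point of $(a_j,b_j)$ with $N=\hN$. Lemma~\ref{facts}(d) and (b) give $h(a_j')<0$ and $G(a_j')>G_0$. On $[a_j',b_j]$ we therefore have $1\le N\le\hN$, and $N,Q,G,1/G$ are uniformly bounded. By \eqref{fdot}, $\dot f\le C$ wherever $f\le0$ in this interval. If $f\le-\eps<0$ at one of its points, then $f\le-\eps/2$ on a subinterval of length $\eps/(2C)$. For large $j$ this would force $N$ below $1$. Thus $f\ge-o(1)$, which means that
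\begin{equation}\label{near}
0\le\hN-N\le C\sqrt{h_+}+o(1)\qquad\text{on }[a_j',b_j].
\end{equation}

On the other hand, $h(b_j)=G(\hN-1)^2/\alpha\ge c_5$. Fix a small $\eta'>0$, and choose subintervals of $[a_j',b_j]$ on which $h$ runs from $0$ to $\eta'$ while staying in $[0,\eta']$. By \eqref{near}, $N\ge1+c_2/2$ and thus $\dot G\ge c_6$ on them. Since $\dot h$ is bounded, their lengths lie between two positive constants. After translation, $G$ and $h$ converge uniformly to Lipschitz functions on an interval $[0,b]$ with $b>0$. The limit $G$ is strictly increasing and at most $G_*$, so $k(G(0))<0$. The limit $h$ satisfies $h\ge0$, $h(0)=0$ and, by \eqref{hdot} and \eqref{near}, $\dot h\le k(G)+C\sqrt h$. This is impossible near $0$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{profile}}]
Consider the global solution with $F_0=F_*$.

\emph{Step 1: If $N\ge1$ for all large $z$, or $N\le1$ for all large $z$, then $G\to0$.} In either case $G$ converges monotonically to some $\bar G\in[0,1]$. Suppose that $\bar G>0$. Then $|N-1|$ is integrable at infinity, and so $Q\to\frac13$. If $f(1,\bar G,\frac13)=\frac13-2\bar G$ were nonzero, $N$ would eventually leave a neighborhood of $1$ for good, contradicting integrability. So the states accumulate at $(1,\frac16,\frac13)\in\cO$. By Lemma~\ref{trap} and continuous dependence, all $F_0$ near $F_*$ give global solutions. This contradicts the definition of $F_*$.

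\emph{Step 2: $N$ eventually decreases to zero.} Since $G$ is nondecreasing where $N\ge1$, Step 1 yields $a\ge z_2$ with $N(a)<1$. For $F_0$ in a left neighborhood of $F_*$, all zeros of $N-1$ beyond $a$ are simple by Lemma~\ref{tang}. These solutions finally enter the open set $\{N<\min(1,\delta Q/10)\}$ and decrease from there on. So the number of such zeros is finite and locally constant in $F_0$, hence constant. It follows that for $F_0=F_*$ the function $N-1$ changes sign only finitely often beyond $a$.

By Step 1, $G\to0$ and $N\le1$ for large $z$. Then $\Theta\to0$, and \eqref{fdot} shows that $f$ eventually has a fixed strict sign. Thus $N$ has a limit $N_\infty$, and $f\to N_\infty/3$. By \eqref{ode}, $N_\infty=0$.

\emph{Step 3: Asymptotics.} For large $z$ we have $Y:=\dot N/N<0$, and $F$ decreases, so that $G+E=O(e^{-2z})$. Inserting $f=ENY$ into \eqref{fdot} gives
\begin{equation}\label{Y}
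E\big(\dot Y+(1+\beta)Y^2+Y\big)=\Big(\alpha-\frac{G(2N-\beta)}\alpha\Big)Y+1-\Theta.
\end{equation}
If $Y+\frac1\alpha\ge e^{-z}$ at some large $z$, then $Y+\frac1\alpha$ grows at least exponentially until $Y=0$. If $Y+\frac1\alpha\le-e^{-z}$ at some large $z$, then this inequality persists and $\dot Y\le-Y^2$, so $Y$ blows up. Both are impossible. Hence $|Y+\frac1\alpha|\le e^{-z}$, and $N\asymp r^{-1/\alpha}$ for large $r$. From $\dot F/F=(N-\beta)/\alpha$ we get $F\asymp r^{-\beta/\alpha}$.

Finally, suppose that $Y,\dots,Y^{(j-1)}$ are bounded. Differentiating \eqref{Y} $j$ times gives $EY^{(j+1)}=(\alpha+o(1))Y^{(j)}+O(1)$. If $Y^{(j)}$ were unbounded, it would tend to $+\infty$ or $-\infty$, contradicting the bound on $Y^{(j-1)}$. So all derivatives of $Y$ are bounded, which yields the remaining estimates.
\end{proof}

\section{An energy inequality near the profile}\label{S3}
We assume $x_0=0$ and shift time, so that solutions start at $t=-T$ and are to blow up at $t=0$. For $s:=-t\in(0,1]$ let
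\[
\rho:=(s^{2\alpha}+|x|^2)^{1/2},\qquad\lambda:=\rho^{-1/\alpha}.
\]
Then $n^*\asymp\lambda$ and $\phi^*\asymp\lambda^\beta=\lambda\rho^2$, and $\rho^{-2}\le C\lambda$ in $\Omega$. Constants denoted by $C$ or $c_i$ will not depend on $s$, $T$ or the solution.

Fix $\zeta\in C_0^\infty(\Omega;[0,1])$ with $\zeta=1$ near $0$, and define
\[
\bar n:=\zeta n^*+2(1-\zeta),\qquad\bar\phi:=\zeta\phi^*+\phi_M(1-\zeta),\qquad\phi_M:=\frac{2\chi}\mu M^{-\mu}.
\]
We choose the support of $\zeta$ and the number $T$ so small that $\bar n\ge2$ and $\bar\phi\ge\phi_M$. Our initial data will be smooth, positive and constant near $\partial\Omega$, with $u(\cdot,-T)=0$. For such data we use the standard local theory.

\begin{lemma}\label{local}
There is a unique maximal classical solution with $n,c>0$. It is smooth for $t>-T$, and $(n,c)$ is continuous in $W^{2,2}(\Omega)$ with respect to $t\ge-T$ and to the data, taken in $C^3(\bom)$. The solution can be continued as long as
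\[
\|(n,c)\|_{W^{2,2}(\Omega)}+\|(1/n,1/c)\|_{L^\infty(\Omega)}+\|u\|_{W^{1,4}(\Omega)}
\]
remains bounded.
\end{lemma}

\begin{proof}
As $S$ is scalar, both $n$ and $c$ satisfy homogeneous Neumann conditions. The diffusion matrix is triangular with positive diagonal, and the fluid is coupled through lower-order terms. So local well-posedness follows from \cite{Amann} and \cite[Chapter 5]{PS}. Under the stated bounds the equations are uniformly parabolic. Stokes regularity \cite{Giga} and scalar parabolic regularity \cite{PV,Lie,LSU} then give, in turn, H\"older bounds for $u$, $\nabla c$ and $n$, and $C^2$ bounds for $c$ and $n$. These allow continuation.
\end{proof}

We use the unknown
\[
Z=(Z_1,Z_2):=\Big(\ln\Big(\frac{n^\beta}\beta+\phi\Big),\ \ln\phi\Big),\qquad\text{so that}\quad n=n(Z)=\big(\beta(e^{Z_1}-e^{Z_2})\big)^{1/\beta},
\]
and define $Z^*$ and $\bar Z$ accordingly. As long as $n\ge1$, the first two equations of \eqref{P} become
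\begin{equation}\label{Z}
\begin{aligned}
\partial_tZ_1&=A(Z)\Delta Z_1+B(Z,\nabla Z)+q(Z)\mathcal V-u\cdot\nabla Z_1,\\
\partial_tZ_2&=\mu n(Z)+\mathcal V-u\cdot\nabla Z_2,
\end{aligned}
\end{equation}
with $\partial_\nu Z=0$, where
\begin{gather*}
\mathcal V=\Delta Z_2-\tfrac1\mu|\nabla Z_2|^2,\qquad A=n^\beta,\qquad q=e^{Z_2-Z_1},\\
B=A|\nabla Z_1|^2+\big(e^{Z_1}\nabla Z_1-e^{Z_2}\nabla Z_2\big)\cdot\nabla Z_1+\mu qn.
\end{gather*}
Deleting $\mathcal V$ and $u$ gives \eqref{red}. The advantage of these variables is that the reduced system contains no second derivatives of $Z_2$, and that $\partial n/\partial Z_2<0$.

Write $U=(v,g):=Z-\bar Z$, so that $\partial_\nu U=0$. Put $\theta:=\frac12\min\{\beta,\delta\}$. For $\sigma\in\{0,\theta\}$ let $d\omega:=\rho^{-3-2\sigma}dx$ and
\[
|U|_j^2:=\sum_{i=0}^j\rho^{2i}|\nabla^iU|^2,\qquad\|U\|_\sigma^2:=\io|U|_2^2\dw,\qquad[U]_\sigma^2:=\io\frac{s^{2\alpha}}{\rho^2}|U|^2\dw.
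\]

\begin{lemma}\label{ineq}
Let $a\in\R$, $\eps>0$ and $j\in\{2,3\}$. Uniformly in $s$, for smooth $w$ with $\partial_\nu w=0$ and for $\|U\|_0\le1$, we have $|U|\le C\rho^\sigma\|U\|_\sigma$ and
\begin{align}
\io\rho^a|w|_j^2&\le C\io\rho^a\big(\rho^{2j}|\nabla^{j-2}\Delta w|^2+w^2\big),\label{ell}\\
\io\rho^a|w|_{j-1}^2&\le\eps\io\rho^a|w|_j^2+C_\eps\io\rho^aw^2,\label{int}\\
\io\rho^a\big(|w|_1^2|U|_2^2+|w|_2^2|U|_1^2\big)&\le C\|U\|_0^2\io\rho^a|w|_3^2,\label{pr1}\\
\io\rho^a\big(|U|_1^4+|U|_1^6\big)&\le C\|U\|_0^2\io\rho^a|U|_2^2.\label{pr2}
\end{align}
\end{lemma}

\begin{proof}
Cover $\Omega$ by a ball of radius comparable to $s^\alpha$, dyadic shells around it, and one fixed smooth outer region, with bounded overlap. On each piece $\rho$ is comparable to a constant. After rescaling the piece to unit size, the $W^{2,2}$ norm of $U$ on it is at most $C\rho^\sigma\|U\|_\sigma$. On each piece apply local elliptic regularity, interpolation, and the embeddings $W^{1,2}\hookrightarrow L^6$ and $W^{2,2}\hookrightarrow L^\infty$, and then sum.
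\end{proof}

Let $\eps_0>0$ be a small constant, to be fixed in Lemma~\ref{energy}. We call a solution \emph{admissible} on $[-T,t_1]$, $t_1<0$, if $\|U\|_0\le\eps_0$ throughout this interval. For small $\eps_0$, admissible solutions satisfy
\begin{equation}\label{comp}
n\ge1,\quad c\le M,\quad n\asymp\lambda,\quad\phi\asymp A\asymp\lambda\rho^2,\quad-\frac{\partial n}{\partial Z_2}=n^{1-\beta}\phi\asymp\lambda.
\end{equation}
The fluid is then subcritical.

\begin{lemma}\label{fluid}
If $T$ is small, every admissible solution satisfies $\|u\|_{L^\infty(\Omega)}^2+\|\nabla u\|_{L^4(\Omega)}^2\le Cs^{\delta-1}$.
\end{lemma}

\begin{proof}
Let $\vartheta=\frac{1-\delta}2<\frac12$. By \eqref{comp}, $\|n\|_{L^2}\le Cs^{-\vartheta}$. We use the smoothing estimates for the Stokes semigroup \cite{Giga} from $L^2$ and from $L^4$ into $W^{1,4}$, together with $\|u\|_{L^\infty}\le C\|\nabla u\|_{L^4}$. They give
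\[
\|\nabla u(t)\|_{L^4}\le C\int_{-T}^t(t-t')^{-7/8}|t'|^{-\vartheta}dt'+C\int_{-T}^t(t-t')^{-1/2}\|\nabla u(t')\|_{L^4}^2dt'.
\]
Here $|t'|\ge\max\{|t|,t-t'\}$. So the continuous function $y(t)=\sup_{t'\le t}|t'|^\vartheta\|\nabla u(t')\|_{L^4}$ satisfies $y(-T)=0$ and $y\le CT^{1/8}+CT^{1/2-\vartheta}y^2$. Hence $y\le1$ for small $T$.
\end{proof}

\begin{lemma}\label{energy}
One can fix $\eps_0>0$ such that for $\sigma\in\{0,\theta\}$ there is a quadratic functional $\cE_\sigma\asymp\|U\|_\sigma^2$ with the following property. If $T$ is small, every admissible solution satisfies
\begin{equation}\label{LY}
\ddt\cE_\sigma\le\frac Cs[U]_\sigma^2+Cs^{\theta-1}(1+\cE_\sigma).
\end{equation}
\end{lemma}

\begin{proof}
Abbreviate
\begin{gather*}
I_v=\io\lambda|v|_3^2\dw,\qquad I_g=\io\lambda|g|_2^2\dw,\qquad J=\io\rho^{-2}|g|_3^2\dw,\\
\cL=\frac1s[U]_\sigma^2+s^{\theta-1}\big(1+\|U\|_\sigma^2\big).
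\end{gather*}
We have $\lambda+|\rho_t|/\rho\le Cs^{2\alpha-1}\rho^{-2}$, $\rho^{-2}\le s^{\beta-1}$ and $\io d\omega\le Cs^{-\theta}$. By the choice of $\theta$, this gives
\begin{equation}\label{low}
\io\Big(\lambda+\frac{|\rho_t|}\rho\Big)|U|^2\dw+\io\big(\rho^{-2}+s^{\delta-1}\big)\big(1+|U|_2^2\big)\dw\le C\cL.
\end{equation}

\emph{Step 1: The equations for $U$.} By \eqref{Z},
\begin{equation}\label{U}
v_t=A(Z)\Delta v+q(Z)\Delta g+R+e_1,\qquad g_t=\Delta g+\mu\big(n(Z)-n(\bar Z)\big)+e_2,
\end{equation}
where
\begin{align*}
R&=\big(A(Z)-A(\bar Z)\big)\Delta\bar Z_1+B(Z,\nabla Z)-B(\bar Z,\nabla\bar Z),\\
e=(e_1,e_2)&=\big(\Delta\bar Z_2-\tfrac1\mu|\nabla Z_2|^2\big)\,(q(Z),1)-u\cdot\nabla Z+\bar e.
\end{align*}
Here $\bar e$ is the amount by which $\bar Z$ fails to solve the reduced system. It vanishes near $x=0$ and is bounded in $C^1(\bom)$. Lemma~\ref{profile} gives $\rho^j|\nabla^j\bar Z|\le C_j$ for $j\ge1$. Since $B$ contains no term quadratic in $\nabla Z_2$, we obtain
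\begin{align*}
|R|_1&\le C\lambda\big(|U|_2+|U|_1^3+|v|_1|U|_2+|v|_2|U|_1\big),\\
|e|_1&\le C\rho^{-2}\big(1+|U|_1^3+(1+|U|_1)|g|_2\big)+C\rho^{-1}|u|(1+|U|_2)+C|\nabla u|(1+|U|_1).
\end{align*}
On each piece of the covering from Lemma~\ref{ineq}, the mean value of $\rho^2|\nabla u|^2(1+|U|_1)^2$ is at most $C\rho^{1/2}\|\nabla u\|_{L^4(\Omega)}^2$, by H\"older's inequality. So \eqref{pr1}, \eqref{pr2}, \eqref{low} and Lemma~\ref{fluid} yield
\begin{align}
\io\lambda^{-1}|R|_1^2\dw&\le C\eps_0^2I_v+CI_g+C\io\lambda|v|_2^2\dw,\label{R}\\
\io\rho^2|e|_1^2\dw&\le C\eps_0^2J+C\cL.\label{e}
\end{align}

\emph{Step 2: Second derivatives of $g$.} The weight $\rho^{1-2\sigma}$ is nonincreasing in $t$. By \eqref{U}, $\Delta g+e_2$ has vanishing normal derivative. Hence
\[
\frac12\ddt\io\rho^4|\Delta g|^2\dw\le-\io\nabla(\rho^{1-2\sigma}\Delta g)\cdot\nabla(\Delta g+e_2)\,dx+\mu\io\rho^4\Delta g\,\Delta\big(n(Z)-n(\bar Z)\big)\dw.
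\]
By Young's inequality, \eqref{ell}, \eqref{low} and \eqref{e}, the first term on the right is at most $-(c_1-C\eps_0^2)J+C\cL$. In the second term,
\[
\rho^2\Big|\Delta\big(n(Z)-n(\bar Z)\big)-\frac{\partial n}{\partial Z_2}(Z)\Delta g\Big|\le C\lambda\big(|v|_2+|U|_1+|U|_1^2\big).
\]
We now use the last relation in \eqref{comp} together with \eqref{ell}, \eqref{int} and \eqref{pr2}. For small $\eps_0$ we find
\begin{equation}\label{Eg}
\ddt\io\rho^4|\Delta g|^2\dw\le-c_2(I_g+J)+C\io\lambda|v|_2^2\dw+C\cL.
\end{equation}

\emph{Step 3: Second derivatives of $v$.} Likewise,
\[
\frac12\ddt\io\rho^4|\Delta v|^2\dw\le-\io\nabla(\rho^{1-2\sigma}\Delta v)\cdot\nabla v_t\,dx,
\]
and
\[
\rho\,|\nabla v_t-A\nabla\Delta v|\le C\lambda(1+|U|_1)|v|_2+C\rho^{-2}\big(|g|_3+|g|_2|U|_1\big)+|R|_1+|e|_1.
\]
Recall that $A\asymp\lambda\rho^2$ and $\lambda^{-1}\le C\rho^2$. By Young's inequality, Lemma~\ref{ineq}, \eqref{R} and \eqref{e}, we get for small $\eps_0$
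\begin{equation}\label{Ev}
\ddt\io\rho^4|\Delta v|^2\dw\le-c_3I_v+C(I_g+J)+C\cL.
\end{equation}

\emph{Step 4: Conclusion.} From \eqref{U}, \eqref{R} and \eqref{e} we have $\io\lambda^{-1}|U_t|^2\dw\le C(I_v+I_g+J+\cL)$. By \eqref{low}, for every $\eps>0$,
\begin{equation}\label{E0}
\ddt\io|U|^2\dw\le\eps(I_v+I_g+J)+C_\eps\cL.
\end{equation}
Define
\[
\cE_\sigma:=\io\big(\rho^4|\Delta v|^2+K\rho^4|\Delta g|^2+|U|^2\big)\dw,
\]
which is comparable to $\|U\|_\sigma^2$ by \eqref{ell}. Choose $K$ so large that $\frac12Kc_2(I_g+J)$ absorbs the term $C(I_g+J)$ in \eqref{Ev}. By \eqref{int}, the term $CK\io\lambda|v|_2^2\dw$ coming from \eqref{Eg} is at most $\frac12c_3I_v+C\cL$. Taking $\eps$ small in \eqref{E0} gives \eqref{LY}.
\end{proof}

From now on we use the time variable $\tau=-\ln s$ and write $\tau_0=-\ln T$. Then \eqref{LY} reads
\begin{equation}\label{LYt}
\frac d{d\tau}\cE_\sigma\le C[U]_\sigma^2+Ce^{-\theta\tau}(1+\cE_\sigma).
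\end{equation}
Since $[U]_\sigma\le\|U\|_\sigma$, admissible solutions satisfy
\begin{equation}\label{gron}
\|U(\tau')\|_\theta\le C_\ell\big(1+\|U(\tau)\|_\theta\big)\qquad\text{for }\tau\le\tau'\le\tau+\ell.
\end{equation}
Moreover, sufficiently slow growth of $\|U\|_\theta$ preserves admissibility.

\begin{lemma}\label{boot}
There is $\eps_1\in(0,\eps_0)$ with the following property. Let $K>0$ and $1\le\Lambda<e^{\alpha\theta}$, and let $\tau_0$ be large, depending on $K$ and $\Lambda$. Suppose that $\|U(\tau_0)\|_0\le\eps_1$, and that $\|U(\tau)\|_\theta\le K\Lambda^\tau$ for $\tau\in[\tau_0,\tau_1]$ as long as the solution exists and is admissible. Then it exists and is admissible on all of $[\tau_0,\tau_1]$.
\end{lemma}

\begin{proof}
As $\rho\ge s^\alpha$, we have $[U]_0\le e^{-\alpha\theta\tau}\|U\|_\theta\le K(\Lambda e^{-\alpha\theta})^\tau$. For $\sigma=0$, the integral of the right-hand side of \eqref{LYt} therefore tends to zero as $\tau_0\to\infty$, uniformly in $\tau_1$. For small $\eps_1$ and large $\tau_0$ we obtain $\|U\|_0\le\eps_0/2$ as long as the solution is admissible. Lemmas~\ref{local} and \ref{fluid} complete the continuity argument.
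\end{proof}

\section{Selecting the initial data. Proof of Theorem~\ref{T1}}\label{S4}
Let $\langle y\rangle=(1+|y|^2)^{1/2}$. Let $X$ be the Hilbert space of all $W:\R^3\to\R^2$ for which
\[
\|W\|_X^2:=\sum_{j=0}^2\int_{\R^3}\langle y\rangle^{2j-3-2\theta}|\nabla^jW|^2<\infty,\qquad\text{and put}\quad[W]^2:=\int_{\R^3}\langle y\rangle^{-5-2\theta}|W|^2.
\]
The space $C_0^\infty(\R^3;\R^2)$ is dense in $X$. By Rellich's theorem, weak convergence in $X$ implies convergence with respect to $[\,\cdot\,]$. To a solution we associate
\[
W(y,\tau):=s^{-\alpha\theta}(\zeta U)(s^\alpha y,-s),\qquad s=e^{-\tau}.
\]
Then $\|W\|_X\le C\|U\|_\theta$, and the two norms agree if $U$ is supported in $\{\zeta=1\}$.

The linearization of the reduced system at $Z^*$ has the form
\begin{equation}\label{lin}
v_t=A(Z^*)\Delta v+a_1\cdot\nabla v+a_2\cdot\nabla g+a_3v+a_4g,\qquad g_t=a_5v+a_6g\qquad\text{in }\R^3,
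\end{equation}
with $|a_i|_1\le C\lambda\rho$ for $i\le2$ and $|a_i|\le C\lambda$ for $i\ge3$. We call a weakly continuous $W:[0,\ell]\to X$ a \emph{linear solution} if $s^{\alpha\theta}W(x/s^\alpha,-\ln s)$ solves \eqref{lin} in the sense of distributions. By self-similarity, this is an autonomous equation for $W$.

Linear solutions are determined by $W(0)$. Indeed, for $e^{-\ell}\le s\le1$ we have $\rho\asymp\langle x\rangle$, and $\lambda$ is bounded. Test \eqref{lin} by $\langle x\rangle^{-3-2\theta}(v,g)$, and integrate by parts in the terms containing $\Delta v$ and $\nabla g$. The resulting terms of size $\lambda\rho|\nabla v||(v,g)|$ are controlled by $A|\nabla v|^2$ and Young's inequality, and Gronwall's lemma applies.

\begin{lemma}\label{limit}
Let $\ell>0$, $\tau_j\to\infty$ and $r_j\ge1$ with $r_je^{-\alpha\theta\tau_j}\to0$. Consider solutions which start no later than $\tau_j$, are admissible up to $\tau_j+\ell$, and satisfy $\|U_j(\tau_j)\|_\theta\le r_j$. Then there is a linear solution $W$ such that, along a subsequence and for all $\tau\in[0,\ell]$, we have $r_j^{-1}W_j(\tau_j+\tau)\rightharpoonup W(\tau)$ in $X$ and
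\begin{equation}\label{LYlim}
\limsup_{j\to\infty}r_j^{-2}\|U_j(\tau_j+\tau)\|_\theta^2\le C+C\int_0^\tau[W(\tau')]^2d\tau'.
\end{equation}
The constant $C$ is independent of $\ell$.
\end{lemma}

\begin{proof}
Let $s_j=e^{-\tau_j}$ and $\eta_j=r_js_j^{\alpha\theta}\to0$. By \eqref{gron}, the functions $\eta_j^{-1}U_j(s_j^\alpha x,s_jt)$ are bounded in $W^{2,2}_{loc}(\R^3)$, uniformly for $t\in[-1,-e^{-\ell}]$. On any compact set, the rescaled $\bar Z$ equals the rescaled $Z^*$ for large $j$.

Apply this rescaling to \eqref{Z}, subtract the equation for $Z^*$, and divide by $\eta_j$. We obtain \eqref{lin} up to three errors in $L^2_{loc}$. The terms nonlinear in $U_j$ contribute $O(\eta_j)$. The terms containing $\mathcal V$ contribute $O(s_j^\beta/\eta_j)$. By Lemma~\ref{fluid}, the transport terms contribute $O(s_j^{1-\alpha}\|u\|_{L^\infty}/\eta_j)=O(s_j^{\alpha/2}/\eta_j)$. All three tend to zero, because $\eta_j\ge s_j^{\alpha\theta}$ and $\alpha\theta<\min\{\beta,\alpha/2\}$.

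In particular the time derivatives are bounded in $L^2_{loc}$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $L^2_{loc}$, uniformly in time, to a solution of \eqref{lin}. With \eqref{gron} this gives the weak convergence in $X$, and also $r_j^{-1}[U_j(\tau_j+\tau)]_\theta\to[W(\tau)]$. Integrating \eqref{LYt} now yields \eqref{LYlim}.
\end{proof}

\begin{lemma}\label{spec}
The linear solutions define a semigroup $(\cT(\tau))_{\tau\ge0}$ of bounded operators on $X$, with norms locally bounded in $\tau$. There are $1<\Lambda_1<\Lambda<e^{\alpha\theta}$ and a bounded projection $\Pi$ of finite rank, commuting with the semigroup, such that
\[
\|\cT(\tau)(1-\Pi)\|\le C\Lambda_1^\tau\quad\text{for all }\tau\ge0,
\]
and such that $\|\cT(\ell)\xi\|_X\ge2\Lambda^\ell\|\xi\|_X$ for all $\xi\in\Pi X$ and all large integers $\ell$.
\end{lemma}

\begin{proof}
Let $W_0\in C_0^\infty$ with $\|W_0\|_X=1$. Start solutions at times $\tau_j\to\infty$ with $U_j=e^{-\alpha\theta\tau_j}W_0(e^{\alpha\tau_j}x)$. Then $\|U_j(\tau_j)\|_0\to0$. By \eqref{gron} and Lemma~\ref{boot}, they are admissible up to $\tau_j+\ell$ for large $j$. Lemma~\ref{limit} with $r_j=1$ produces a linear solution with initial value $W_0$. By uniqueness, linearity, \eqref{gron} and density, we obtain the semigroup, and
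\begin{equation}\label{LYlin}
\|\cT(\tau)W_0\|_X^2\le C\|W_0\|_X^2+C\int_0^\tau[\cT(\tau')W_0]^2d\tau'\qquad\text{for all }W_0\in X,\ \tau\ge0.
\end{equation}

Along any weakly null sequence of initial values, the integral in \eqref{LYlin} tends to zero by dominated convergence. If $P_k$ is the projection onto the first $k$ vectors of an orthonormal basis, it follows that $\limsup_{k\to\infty}\|\cT(\tau)(1-P_k)\|^2\le C$. Thus the essential norms of the powers of $\cT(1)$ are bounded, and its essential spectral radius is at most $1$.

Outside the closed unit disc, the spectrum of $\cT(1)$ therefore consists of isolated eigenvalues of finite algebraic multiplicity. Choose $\Lambda_1$ and $\Lambda$ such that no spectral value has modulus in $[\Lambda_1,\Lambda]$. Let $\Pi$ be the (real) spectral projection for the values of modulus greater than $\Lambda$. The two estimates follow from the spectral radius formula.
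\end{proof}

By density, there is a linear map $\iota:\Pi X\to C_0^\infty(\R^3;\R^2)$ with $\Pi\iota\xi=\xi$. For a solution we set
\[
\xi(\tau):=\Lambda^{-\tau}\Pi W(\tau).
\]

\begin{lemma}\label{step}
There are $\ell\in\mathbb N$, $\eta>0$ with $\eta\|\iota\|\le1$, and $\tau_*>0$ such that the map $\mathcal M:=\Lambda^{-\ell}\cT(\ell)|_{\Pi X}$ satisfies $\|\mathcal M\xi\|_X\ge2\|\xi\|_X$, and such that the following holds. If a solution is admissible up to $\tau+\ell$, where $\tau\ge\max\{\tau_0,\tau_*\}$, and if $\|U(\tau)\|_\theta\le\Lambda^\tau$ and $\|\xi(\tau)\|_X\le\eta$, then
\[
\|U(\tau+\ell)\|_\theta\le\Lambda^{\tau+\ell}\qquad\text{and}\qquad\|\xi(\tau+\ell)-\mathcal M\xi(\tau)\|_X\le\frac\eta2.
\]
\end{lemma}

\begin{proof}
Consider a sequence of such solutions with $\tau=\tau_j\to\infty$, and apply Lemma~\ref{limit} with $r_j=\Lambda^{\tau_j}$. The limit satisfies $\|W(0)\|_X\le C$ and $\|\Pi W(0)\|_X\le\eta$. By \eqref{LYlim} and Lemma~\ref{spec},
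\[
\limsup_{j\to\infty}\Lambda^{-2(\tau_j+\ell)}\|U_j(\tau_j+\ell)\|_\theta^2\le C\Lambda^{-2\ell}\big(1+\ell\Lambda_1^{2\ell}\big)+C_\ell\eta^2.
\]
The constants do not depend on the sequence. We fix $\ell$ large and then $\eta$ small, so that the right-hand side is less than $1$. Since $\Pi$ has finite rank, weak convergence also gives $\xi_j(\tau_j+\ell)-\mathcal M\xi_j(\tau_j)\to0$. Hence there is no sequence of counterexamples with $\tau_j\to\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T1}}]
Take $\tau_0=-\ln T\ge\tau_*$ large. For $\xi_0$ in the ball $K_0:=\{\xi_0\in\Pi X:\|\xi_0\|_X\le\eta\}$, consider the solution with
\[
U(x,-T)=T^{\alpha\theta}\Lambda^{\tau_0}(\iota\xi_0)(x/T^\alpha),\qquad u(\cdot,-T)=0.
\]
For large $\tau_0$ these perturbations are supported in $\{\zeta=1\}$ and satisfy
\[
\xi(\tau_0)=\xi_0,\qquad\|U(\tau_0)\|_\theta\le\Lambda^{\tau_0},\qquad\|U(\tau_0)\|_0\le C(\Lambda e^{-\alpha\theta})^{\tau_0}\le\eps_1.
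\]

Put $\tau_k=\tau_0+k\ell$, regard $\xi_k:=\xi(\tau_k)$ as a function of $\xi_0$, and let
\[
K_{k+1}:=\{\xi_0\in K_k:\|\xi_{k+1}\|_X\le\eta\}.
\]
We use \eqref{gron}, Lemma~\ref{boot} with $K=2C_\ell$, and Lemma~\ref{step} inductively. For $\xi_0\in K_k$ they show that the solution exists and is admissible up to $\tau_{k+1}$, that $\|U(\tau_{k+1})\|_\theta\le\Lambda^{\tau_{k+1}}$, and that
\begin{equation}\label{iter}
\|U(\tau)\|_\theta\le2C_\ell\Lambda^\tau\quad\text{on }[\tau_0,\tau_{k+1}],\qquad\|\xi_{k+1}-\mathcal M\xi_k\|_X\le\frac\eta2.
\end{equation}
In particular $\xi_{k+1}$ is continuous on $K_k$, and all $K_k$ are compact.

We claim that each $K_k$ is nonempty. This is clear if $\Pi=0$. Otherwise let $O_k\subset K_k$ be the open subset of $\Pi X$ on which $\|\xi_j\|_X<\eta$ for all $j\le k$. By \eqref{iter}, $\|\xi_j\|_X\le\frac34\eta$ on $K_k$ for $j<k$. Hence $\|\xi_k\|_X=\eta$ on $\partial O_k$, and the linear homotopy between $\xi_{k+1}$ and $\mathcal M\xi_k$ has no zero there. All zeros of $\xi_{k+1}$ in $O_k$ lie in $O_{k+1}$. So the Brouwer degree satisfies
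\[
\deg(\xi_{k+1},O_{k+1},0)=\deg(\xi_{k+1},O_k,0)=\operatorname{sgn}(\det\mathcal M)\deg(\xi_k,O_k,0).
\]
It equals $1$ for $k=0$ and thus never vanishes, which proves the claim.

Choose $\xi_0\in\bigcap_kK_k$. The corresponding solution is admissible for all $t\in[-T,0)$. Since $\lambda^{-1}\asymp s+|x|^{1/\alpha}$ and $c=(\mu\phi/\chi)^{-1/\mu}$, \eqref{comp} gives the asserted bounds for $n$ and $c$. Finally, Lemma~\ref{ineq} and \eqref{iter} give
\[
|U(s^\alpha y,-s)|\le C\langle y\rangle^\theta(\Lambda e^{-\alpha\theta})^\tau.
\]
Hence $s\,n(s^\alpha y,-s)\to N(y)$ locally uniformly as $s\to0$. Shifting time back completes the proof.
\end{proof}

\section{Boundedness below the critical exponent. Proof of Theorem~\ref{T2}}\label{S5}
The notation of Sections~\ref{S2}--\ref{S4} is no longer in force. As in \cite{WinANS,Black}, we replace $S$ by $S_\eps=\zeta_\eps(x,n)S(x,n,c+\eps)$, $\eps\in(0,1)$. Here $\zeta_\eps$ is a smooth cut-off function with compact support in $\Omega\times[0,\infty)$, and $\zeta_\eps\nearrow1$ as $\eps\searrow0$. The resulting problems have global classical solutions, which we denote by $(n,c,u)$. They satisfy
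\[
\partial_\nu n=\partial_\nu c=0,\qquad\io n=\io n_0,\qquad0<c\le M.
\]
Set
\[
a=\frac{1-\gamma}2,\qquad p=\frac{12}a,\qquad w=\ln\frac Mc,\qquad z=|\nabla w|^2,\qquad\varphi=e^{-aw}\le1,\qquad b=S_\eps\nabla c.
\]
Then
\begin{equation}\label{b}
w_t+u\cdot\nabla w=\Delta w-z+n,\qquad|b|^2\le K^2\varphi z,\qquad K:=S_0(M+1)M^{1-\gamma}.
\end{equation}
The number $L\ge1$ will be fixed below. Choose $s_0>0$ with $D\ge L$ on $[s_0,\infty)$, and put $v=(n-s_0)_+$. The constants $C_1,C_2,C_3$ depend only on $\gamma$ and $K$. Unnumbered constants may depend on all the data, but not on $\eps$ or on time.

The point of the first lemma is that the very weak weight $\varphi$ is sufficient, provided that $p$ is large.

\begin{lemma}\label{bern}
For all $t>0$,
\[
\ddt\io\varphi z^p+\frac a8\io\varphi z^{p+1}\le C_1\io v^{p-2}|\nabla n|^2+C\big(1+\|\nabla u\|_{L^\infty(\Omega)}^{p+1}\big).
\]
\end{lemma}

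\begin{proof}
By \eqref{b},
\[
z_t+u\cdot\nabla z\le\Delta z-2|\nabla^2w|^2-2\nabla w\cdot\nabla z+2\nabla w\cdot\nabla n+2z|\nabla u|.
\]
Moreover, $\partial_\nu z\le Cz$ on $\partial\Omega$ by \cite[Lemma 4.2]{MS}. We integrate by parts and use the identity $\io\varphi\nabla w\cdot\nabla z^p=\io\varphi z^p(az-\Delta w)$ to get
\begin{align*}
\ddt\io\varphi z^p\le{}&-2p\io\varphi z^{p-1}|\nabla^2w|^2+2(1-a)\io\varphi z^p\Delta w-a(1-a)\io\varphi z^{p+1}\\
&+2p\io\varphi z^{p-1}\nabla w\cdot\nabla n+2p\io\varphi z^p|\nabla u|+C\int_{\partial\Omega}\varphi z^p.
\end{align*}
Here $2z^p|\Delta w|\le pz^{p-1}|\nabla^2w|^2+\frac3pz^{p+1}$, $\frac3p=\frac a4$ and $a\le\frac12$. So the first line is at most $-\frac a4I$, where
\[
I:=\io\varphi z^{p-1}|\nabla^2w|^2+\io\varphi z^{p+1}.
\]
By the trace embedding $W^{1,1}(\Omega)\hookrightarrow L^1(\partial\Omega)$ and Young's inequality, the last two terms are at most $\frac a{16}I+C(1+\|\nabla u\|_{L^\infty}^{p+1})$.

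For the remaining term, let $\eta\in(0,1)$ and split $n=n_1+n_2$ with $n_1=\min\{n,s_0+\eta z\}$. Integrating by parts,
\[
\io\varphi z^{p-1}\nabla w\cdot\nabla n_1\le2p\io(s_0+\eta z)\varphi\big(z^{p-1}|\nabla^2w|+z^p\big)\le5p\eta I+C(\eta).
\]
Since $|\nabla n_2|\le\mathbf 1_{\{v>\eta z\}}|\nabla n|+2\eta\sqrt z\,|\nabla^2w|$, we also have
\[
\io\varphi z^{p-1}\nabla w\cdot\nabla n_2\le2\eta I+\eta^{1-p}\io v^{p-2}|\nabla n|^2.
\]
It remains to choose $\eta$ small, depending only on $\gamma$.
\end{proof}

\begin{lemma}\label{Lp}
One can fix $L=L(\gamma,K)$ such that $\io n^p+\io\varphi z^p\le C$ for all $t>0$.
\end{lemma}

\begin{proof}
Define $\Psi$ by $\Psi(0)=\Psi'(0)=0$ and $\Psi''(n)=D(n)v^{p-2}$, and let $J=\io D^2(n)v^{p-2}|\nabla n|^2$. Testing the first equation by $\Psi'(n)$ and using \eqref{b}, we find
\[
\ddt\io\Psi(n)+\frac12J\le\frac{K^2}2\io\varphi n^pz.
\]
Furthermore,
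\[
\ddt\io\varphi v^p=-p\io\nabla(\varphi v^{p-1})\cdot\big(D(n)\nabla n-nb\big)+a\io\nabla(\varphi v^p)\cdot\nabla w+a\io\varphi v^p(z-n).
\]
We drop the nonpositive term containing $|\nabla n|^2$ and use that $D\ge1$ on $\{v>0\}$. By Young's inequality,
\[
\ddt\io\big(\Psi(n)+\varphi v^p\big)+\frac14J+a\io\varphi v^{p+1}\le C_2\io\varphi n^pz\le\frac a2\io\varphi v^{p+1}+C_3\io\varphi z^{p+1}+C.
\]
Let $B=8(C_3+1)/a$ and $L=1+\sqrt{8BC_1}$. By Lemma~\ref{bern}, the functional $\mathcal F=\io\big(\Psi(n)+\varphi v^p+B\varphi z^p\big)$ satisfies
\[
\mathcal F'+\frac18J+\frac a2\io\varphi v^{p+1}+\io\varphi z^{p+1}\le C\big(1+\|\nabla u\|_{L^\infty}^{p+1}\big).
\]

The function $H(n)=\int_0^nD(\sigma)(\sigma-s_0)_+^{p/2-1}d\sigma$ satisfies $\Psi\le v^{p/2}H\le\frac p2H^2$. By mass conservation, $H(n)\le C$ on a set of measure at least $|\Omega|/2$. So Poincar\'e's inequality gives $\io\Psi(n)\le CJ+C$. Consequently,
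\[
\mathcal F'+\frac1C\mathcal F\le C\big(1+\|\nabla u\|_{L^\infty}^{p+1}\big).
\]

Let $\mathcal F_T=1+\sup_{t\le T}\mathcal F(t)$. Since $\Psi\ge v^p/p^2$, we have $\io n^p\le C\mathcal F_T$ for $t\le T$. The Stokes semigroup estimates \cite{Giga} and interpolation between $L^1$ and $L^p$ give
\[
\sup_{t\le T}\|\nabla u\|_{L^\infty}\le C\Big(1+\sup_{t\le T}\|n\|_{L^4}\Big)\le C\mathcal F_T^{\frac3{4(p-1)}}.
\]
Hence $\mathcal F_T\le C\mathcal F_T^{\frac{3(p+1)}{4(p-1)}}$. The exponent is less than $1$ because $p>7$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T2}}]
By \eqref{b} and Lemma~\ref{Lp}, both $b$ and $\nabla c$ are bounded in $L^\infty((0,\infty);L^6(\Omega))$. Fix $T>0$ and let $\mathcal N=\sup_{\Omega\times(0,T)}n$. We may assume that $\mathcal N/2$ exceeds $s_0$ and $2\|n_0\|_{L^\infty}$.

For $k\ge\mathcal N/2$ put $A(k)=\sup_{t\le T}|\{n(\cdot,t)>k\}|\le|\Omega|/2$. Testing by $(n-k)_+$ and applying the Sobolev--Poincar\'e inequality, we find for $y=\io(n-k)_+^2$ that
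\[
y'+\io|\nabla(n-k)_+|^2\le C\mathcal N^2A(k)^{2/3},\qquad y\le CA(k)^{2/3}\io|\nabla(n-k)_+|^2.
\]
Since $y(0)=0$, it follows that $(l-k)^2A(l)\le C\mathcal N^2A(k)^{4/3}$ for $l>k$. Stampacchia's iteration gives $A(l)=0$ for $l=\mathcal N/2+C\mathcal NA(\mathcal N/2)^{1/6}$. As $A(\mathcal N/2)\le C/\mathcal N$, we conclude that $\mathcal N\le C$, independently of $T$ and $\eps$.

Semigroup estimates now bound $u$ and $c$ in $W^{1,\infty}(\Omega)$, uniformly in $t$ and $\eps$, and comparison gives $c\ge e^{-Ct}\min c_0$. On finite time intervals the first equation is thus uniformly parabolic with a bounded drift. By H\"older and Schauder estimates \cite{PV,Lie,LSU}, a subsequence converges as $\eps\searrow0$ to a classical solution of \eqref{P} with the same bounds. This last step is identical to the passage to the limit in \cite[Lemma 5.1]{WinANS} and \cite[Section 7]{Black}.
\end{proof}

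\end{document}
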